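# A short proof that A(n,4,4) attains the Johnson bound

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A *packing* is a family of 4-sets, called *blocks*, such that no triple lies in two blocks. Let A(n,4,4) be the largest size of a packing on n points. Put

$$J(n)=\left\lfloor \frac n4\left(\left\lfloor \frac{n-1}{3}\left\lfloor\frac{n-2}{2}\right\rfloor\right\rfloor-\varepsilon\right)\right\rfloor,$$

where ε = 1 if 6 divides n, and ε = 0 otherwise.

**Theorem.** A(n,4,4) = J(n) for every positive integer n.

(The arXiv version of [1] misprints the −1 outside the factor n/4. That would give 53 for n = 12, where the upper bound is 51.)

**Previous results.** The upper bound is due to Johnson [8]. Hanani's theorem [4] gives equality for n ≡ 1, 2, 3, 4 (mod 6), and Brouwer [3] settled n ≡ 0 (mod 6).

The hard case is n ≡ 5 (mod 6). Best [2] settled n = 11. Ji [7] settled all but 21 values, using recursive constructions of candelabra systems. Bao and Ji [1] completed the proof with further recursions and with direct constructions for n = 23, 35, 47, 59, 71. Those five constructions alone take 472 base blocks and four arrays. Keevash's decomposition theorem gives another proof, but only for sufficiently large n [6].

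**What is new.** We give a non-recursive proof of the whole case n ≡ 5 (mod 6), using no result of [1] or [7].

An obvious packing on 6k+5 points falls short of the bound by exactly ⌊3k/2⌋ blocks. Our main tool is a local trade on 23 points that gains three blocks (Lemma 2). For odd k, we apply it once for each edge of a rainbow matching. This handles all n ≡ 11 (mod 12) together, including the 21 values of [1]. For even k we use a short inflation argument, following Ji's idea of filling in a 17-point packing with a hole.

The only other explicit ingredients are packings of orders 11, 17, 29 and 35. They take 91 base blocks and one array in all, and are given with the data needed to check them by hand.

**Tools.** We use four known results. The first two are already needed for the other residue classes, and the third is also used in the earlier proof. *Groups* are pairwise disjoint 6-sets.

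* **(T1)** (Hanani [4].) If v ≡ 2, 4 (mod 6), some packing on v points covers every triple.
* **(T2)** (Mills [11].) On any number of groups there is a *G-design*: a packing that covers exactly the triples not contained in a group.
* **(T3)** On four or six groups there is an *H-design*: a packing that covers exactly the triples meeting three groups. For four groups, identify each group with ℤ₆ and take the 216 transversals with sum zero. For six groups this is due to Mills [12].
* **(T4)** (Li and Xu [10], extending Woolbright and Fu [13]; also a special case of [9].) If m ≠ 2, every properly edge-coloured K₂ₘ has a *rainbow* perfect matching, that is, one whose edges have distinct colours. The cases m ≤ 1 are trivial.

By (T1) and (T2), every set of even size carries a *base design*. This is a family of 4-sets and 6-sets, called *cells*, such that every triple lies in exactly one cell and the 6-cells are pairwise disjoint.

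A *trio* on a 6-set is obtained by splitting the set into three pairs and taking the three unions of two pairs as blocks. It covers exactly the 12 triples that contain one of the pairs.

## 2. The bound and the standard packing

A pair lies in at most ⌊(n−2)/2⌋ blocks. Hence a point lies in at most ⌊(n−1)⌊(n−2)/2⌋/3⌋ blocks.

Suppose 6 divides n. The blocks through a point give edge-disjoint triangles in Kₙ₋₁. The unused edges form a graph with even degrees, and their number is 1 modulo 3. So at least four edges are unused, and the bound for a point drops by one. Summing over all points gives A(n,4,4) ≤ J(n) in every case.

If n ≢ 5 (mod 6), the following packings attain the bound at every point, and so have J(n) blocks.

* For n ≡ 2, 4 (mod 6), use (T1).
* For n ≡ 1, 3 (mod 6), use (T1) on n+1 points and delete one point with its blocks. Every pair then lies in (n−3)/2 blocks.
* For n ≡ 0 (mod 6), add a trio on each group of a G-design. Every point then lies in exactly four uncovered triples.

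From now on n = 6k+5. Take a G-design with groups G₀, …, Gₖ. Delete a point u ∈ G₀ and the blocks through it, and put S = G₀∖{u}. Add one block inside S and a trio on each of G₁, …, Gₖ. We call the result a *standard packing*.

**Lemma 1.** A standard packing has J(6k+5) − ⌊3k/2⌋ blocks.

*Proof.* Its size is

$$p=\frac{\binom{6k+6}{3}-20(k+1)}4-\frac{\binom{6k+5}{2}-10}{3}+1+3k=9k^3+\tfrac{33}2k^2+\tfrac{15}2k+1.$$

On the other hand,

$$J(6k+5)=\left\lfloor \tfrac14(6k+5)(6k^2+6k+1)\right\rfloor=\left\lfloor p+\tfrac{3k}2+\tfrac14\right\rfloor=p+\left\lfloor \tfrac{3k}2\right\rfloor. \qquad ∎$$

## 3. The trade

**Lemma 2.** Let W, X₁, X₂ be disjoint sets of sizes 11, 6, 6. Let Y be a 6-subset of W, and put X = X₁ ∪ X₂. Fix a trio on each of Y, X₁, X₂. Then there is a packing of 336 blocks on W ∪ X that covers only triples of the following kinds:

1. triples meeting both W and X;
2. triples covered by the trio on Y;
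3. triples inside X₁ or X₂ that are not covered by the trio on that set.

*Proof.* Write Y = ℤ₆, with trio pairs {j, j+3}, and W = Y ∪ {a,b,c,v,w}. The permutations

$$r=(0\,1\,2\,3\,4\,5)(a\,b\,c)(v\,w),\qquad s=(1\,5)(2\,4)(b\,c)(v\,w)$$

generate a dihedral group D of order 12. Put sᵢ = rⁱs, so that sᵢ(j) = i−j on ℤ₆.

Write X = {[g] : g ∈ D}, and let D act on X by h[g] = [hg]. Choose this labelling so that X₁ and X₂ are the cosets of the subgroup {id, r², r⁴, s₁, s₃, s₅}, and their trio pairs are the sets {[g], [gs₅]}.

For each g ≠ id, define a matching M(g) on W by the following table.

| g | M(g) |
|---|---|
| s₀ = (15)(24)(bc)(vw) | a3, bw, cv, 12, 45 |
| s₁ = (01)(25)(34)(ab) | ab, vw, 25, 34 |
| s₂ = (02)(35)(ac)(vw) | ac, 02, 14, v3, w5 |
| s₃ = (03)(12)(45)(bc) | aw, b5, c4 |
| s₄ = (04)(13)(ab)(vw) | c2, a0, b4, v1, w3 |
| s₅ = (05)(14)(23)(ac) | bv, 04, 15, a2, c3 |
| r³ = (03)(14)(25)(vw) | bc, 05, 23, v4, w1 |
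| r | 35, w0, av, c1, b2 |
| r⁵ | 24, v5, cw, b0, a1 |
| r² | v2, w4, a5, b1, c0 |
| r⁴ | v0, w2, b3, c5, a4 |

The table has three properties.

* **(i)** M(g⁻¹) = g⁻¹M(g) for every g.
* **(ii)** Each of the 52 pairs in W other than 01, 03, 13 occurs exactly once, and those three do not occur.
* **(iii)** M(s₁) misses 0 and 1, M(s₃) misses 0 and 3, M(r²) misses 3, and M(r⁴) misses 1.

Take all images under D of the blocks

$$\{[\mathrm{id}],0,1,3\},\qquad \{[\mathrm{id}],[s_1],[s_3],0\},\qquad \{[\mathrm{id}],[g]\}\cup e\quad(g\ne \mathrm{id},\ e\in M(g)).$$

By (i), together with s₃s₁ = r² and s₁s₃ = r⁴, the blocks through [id] consist of [id] and one of the triples

$$\{0,1,3\},\quad \{[s_1],[s_3],0\},\quad \{[s_3],[r^2],3\},\quad \{[s_1],[r^4],1\},\quad \{[g]\}\cup e\ \ (e\in M(g)).$$

By (ii) and (iii), no two of these triples share a pair. Since D is transitive on X, no triple meeting X is covered twice.

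The covered triples inside W are the 12 distinct images of {0,1,3}. Each is covered once and contains a pair {j, j+3}, so it is of kind 2.

The covered triples inside X are the images of {[id], [s₁], [s₃]}. Each lies in one coset and contains no pair {[g], [gs₅]}, so it is of kind 3.

Finally, counting blocks through the 12 points of X gives 12(1 + 3/3 + 52/2) = 336 blocks. ∎

## 4. Proof of the theorem

We need four small packings, which are constructed in Section 5.

**Lemma 3.** There exist:

* **(a)** a packing with J(11) = 35 blocks on 11 points that contains a trio;
* **(b)** a packing with 156 blocks on 17 points that covers no triple of a certain 5-set;
* **(c)** a packing with J(29) = 877 blocks on 29 points;
* **(d)** a packing with J(35) = 1583 blocks on 35 points that contains trios on five disjoint 6-sets.

By Lemma 1, it suffices to improve some standard packing by ⌊3k/2⌋ blocks.

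### Even k

The case k = 4 is Lemma 3(c). Otherwise take a base design on {0, …, k, ∞}. Its 6-cells are disjoint and none is the whole set, so we may label it so that no 6-cell contains both 0 and ∞.

For each cell not containing ∞, place an H-design on the corresponding groups. For each cell C containing ∞, place a G-design on the groups indexed by C∖{∞}.

The union is a G-design. Indeed, a triple meeting three groups is covered through the unique cell containing their indices. A triple meeting exactly two groups Gᵢ, Gⱼ is covered through the unique cell containing i, j, ∞. Form a standard packing from this G-design.

The cells {0, ∞, i, j} split {1, …, k} into k/2 pairs. For each such pair, the blocks with at least three points in S ∪ Gᵢ ∪ Gⱼ form a standard packing on that set, with 154 blocks. Keep the block inside S, and replace the other 153 by the 156 blocks of Lemma 3(b), with S as the 5-set.

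These 17-sets meet only in S, so the result is a packing. The gain is 3k/2, as required.

### Odd k

**Step 1: a standard packing.** Take a base design on {0, …, k}, and place an H-design on the groups of each cell. Split the pairs of each Gᵢ into five perfect matchings Fᵢ¹, …, Fᵢ⁵. For each i < j, add the 45 *pair blocks*

$$e\cup f\qquad(e\in F_i^t,\ f\in F_j^t,\ 1\le t\le5).$$

These cover each triple meeting exactly Gᵢ and Gⱼ once. We thus have a G-design, and we form a standard packing from it.

**Step 2: the part around S.** If 0 lies in a 6-cell, let I be that cell. Otherwise let I = {0,1}. Let U be the union of S and the groups Gᵢ with i ∈ I∖{0}, so that |U| is 35 or 11.

The blocks with at least three points in U form a standard packing on U. Replace it by the packing of Lemma 3(d) or 3(a), placed so that each Gᵢ with i ∈ I∖{0} again carries a trio. By Lemma 1, this gains ⌊3(|I|−1)/2⌋ blocks. Each of G₁, …, Gₖ now has a designated trio in the packing.

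**Step 3: a rainbow matching.** Let R = {0, …, k}∖I. For distinct x, x′ ∈ R, the cell containing 0, x, x′ is a 4-cell {0, x, x′, y}, since no 6-cell other than I contains 0. Give the edge xx′ the colour y. This colouring of the complete graph on R is proper, because 0, x, y determine the cell.

We have |R| = k−5 if 6 divides k+1, and |R| = k−1 otherwise. So |R| is even and is not 4. By (T4), there is a rainbow perfect matching on R.

**Step 4: the trades.** For each edge e = xx′ of this matching, with colour y, apply Lemma 2 with

$$W=S\cup G_y,\qquad Y=G_y,\qquad X_1=G_x,\qquad X_2=G_{x'}$$

and with the designated trios. Let T(e) be the set of all triples of kinds 1–3 for this choice. The current blocks that cover a triple of T(e) are:

| Blocks | Number |
|---|---|
| H-design blocks on the cell {0,x,x′,y} that avoid u | 216 − 36 = 180 |
| pair blocks for {0,x} and {0,x′} that avoid u | 2·30 = 60 |
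| pair blocks for {y,x} and {y,x′} | 2·45 = 90 |
| the trio on Y | 3 |

Replacing these 333 blocks by the 336 blocks of Lemma 2 gains three blocks.

All these replacements can be made at once, because the sets T(e) are pairwise disjoint. To see this, we show that a triple of T(e) determines e.

* Suppose the triple lies inside a group Gᵢ. If the trio on Gᵢ covers it, then e is the unique matching edge of colour i. Otherwise e is the matching edge containing i.
* Suppose the triple meets more than one group. Add 0 to the set of indices of the groups it meets. If the result is {0,x}, then e is the matching edge containing x. Otherwise the result has at least three elements, and so determines the cell {0,x,x′,y}. That cell contains only one matching edge.

The total gain is

$$\left\lfloor \frac{3(|I|-1)}2\right\rfloor+\frac{3(k+1-|I|)}2=\left\lfloor\frac{3k}2\right\rfloor .$$

This proves the theorem. ∎

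## 5. The four small packings

We now prove Lemma 3. Each packing is given by base blocks, listed with the orbits of triples that they cover.

### (a) Order 11

Develop the following blocks under the permutation r of Section 3. Short orbit lengths are shown in parentheses.

| Block | Triple orbits | Block | Triple orbits |
|---|---|---|---|
| 0134 (3) | 013, 014 | va01 | va0, va1, v01, a01 |
| v024 (2) | 024 (2), v02 | va35 | va3, va5, v13, a02 |
| vw03 (3) | vw0, v03 | vab2 | vab, va2, va4, ab2 |
| ab03 (3) | ab0, a03 (3), a25 (3) | a123 | 012, a12, a23, a13 |

The triple orbits are distinct. So the 35 blocks cover 140 different triples and form a packing. The orbit of 0134 is a trio.

### (b) Order 17

On ℤ₁₂ ∪ {a,b,c,v,w}, develop the following blocks under (0 1 … 11)(a b c)(v w). Each digit denotes one point.

| Block | Triple orbits | Block | Triple orbits |
|---|---|---|---|
| 0124 | 012, 013, 014, 024 | a037 | 037, a03, a04, a16 |
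| 0157 | 015, 027, 046, 056 | va05 | va0, va5, v05, a05 |
| 0269 | 026, 035, 036, 047 | va13 | va1, va3, v13, a13 |
| v023 | 023, v01, v02, v03 | va48 | va2, va4, v04, a15 |
| v156 | 045, v12, v15, v16 | ab12 | ab1, ab2, a01, a12 |
| a256 | 034, a23, a25, a26 | ab06 (6) | ab0, a06 (6), a28 (6) |
| a247 | 025, a14, a24, a27 | vw06 (6) | vw0, v06 (6), v17 (6) |

Again the triple orbits are distinct, so the 156 blocks cover 624 different triples. No block contains three letters.

### Notation for (c) and (d)

Both packings live on ℤ₂₄ together with extra points ∞ᵢ. We borrow the format of the direct constructions in [1]: translation orbits, plus an array of perfect matchings.

An orbit of subsets of ℤ₂₄ under translation is described by its cyclic sequence of gaps. We write x:y for the orbit of {0, x, x+y}, where the omitted gap 24−x−y is a largest one. A star, as in x:y\*, denotes both x:y and y:x. The *distances* of x:y are x, y and min(x+y, 24−x−y).

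The blocks inside ℤ₂₄ are given by the following orbits. Each has length 24, except (5,7,5,7), which has length 12.

| Used in | Gaps | Triple orbits |
|---|---|---|
| both | (2,2,4,16) | 2:2, 2:4, 2:6, 4:4 |
| both | (2,8,4,10) | 2:8, 8:4, 4:10, 10:2 |
| both | (8,6,6,4) | 8:6, 6:6, 6:4, 4:8 |
| both | (1,1,11,11) | 1:1, 1:11\*, 2:11 |
| both | (3,3,9,9) | 3:3, 3:9\*, 6:9 |
| both | (1,9,1,13) | 1:9\*, 1:10\* |
| both | (6,5,6,7) | 5:6\*, 6:7\* |
| (c) | (5,7,5,7) | 5:7\* |
| (c) | (2,5,10,7) | 2:5, 9:5, 7:7, 7:2 |
| (c) | (3,2,9,10) | 3:2, 2:9, 5:9, 10:3 |
| (c) | (5,2,3,14) | 5:2, 2:3, 7:3, 5:5 |
| (c) | (4,3,8,9) | 4:3, 3:8, 7:8, 9:4 |
| (c) | (1,2,1,20) | 1:2\*, 1:3\* |
| (c) | (4,1,4,15) | 1:4\*, 4:5\* |
| (c) | (1,5,1,17) | 1:5\*, 1:6\* |
| (c) | (1,7,1,15) | 1:7\*, 1:8\* |
| (c) | (5,3,5,11) | 3:5\*, 5:8\* |
| (d) | (5,5,7,7) | 5:5, 5:7\*, 7:7 |
| (d) | (2,1,2,19) | 1:2\*, 2:3\* |
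| (d) | (1,3,1,19) | 1:3\*, 1:4\* |
| (d) | (1,6,1,16) | 1:6\*, 1:7\* |
| (d) | (3,4,3,14) | 3:4\*, 3:7\* |
| (d) | (3,8,3,10) | 3:8\*, 3:10\* |
| (d) | (5,4,5,10) | 4:5\*, 5:9\* |
| (d) | (9,4,9,2) | 2:9\*, 4:9\* |

For 1 ≤ d ≤ 11 with d ≠ 8, let q be the largest power of 2 dividing d. Since 2q divides 24, the parity of ⌊x/q⌋ is well defined on ℤ₂₄, and adding d changes it. So the pairs {x, x+d} split into two perfect matchings: F(d), where ⌊x/q⌋ is even, and F(d′), where it is odd. Let F(12) be the perfect matching of all pairs {x, x+12}.

We add two further types of blocks.

* Each ∞ᵢ is assigned some triple orbits, and is added to every triple in them.
* Each pair ∞ᵢ∞ⱼ is assigned one of the matchings above, and is added to every edge of it.

No block contains three extra points. The blocks form a packing provided that the following two conditions hold.

* **(P1)** The assigned triple orbits differ from each other and from those covered by the blocks inside ℤ₂₄.
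* **(P2)** For each i, the distances in the orbits assigned to ∞ᵢ are distinct and less than 12. The matchings assigned to pairs through ∞ᵢ are distinct and use none of these distances.

### (c) Order 29

Take extra points ∞ᵢ for i ∈ ℤ₅, and assign orbits as follows.

| ∞₀ | ∞₁ | ∞₂ | ∞₃ | ∞₄ |
|---|---|---|---|---|
| 8:2, 4:7, 6:3 | 6:2, 4:9, 3:7 | 6:8, 3:4, 9:2 | 4:2, 8:7, 3:10 | 4:6, 8:3, 2:7 |

In every column the distances are 2, 3, 4, 6, 7, 8, 9, 10, 11. Index F(1), F(1′), F(5), F(5′), F(12) by ℤ₅, and assign to ∞ᵢ∞ⱼ the matching with index i+j. Then (P1) and (P2) hold.

Add one block on the extra points. The number of blocks is

$$(16\cdot24+12)+15\cdot24+10\cdot12+1=877.$$

### (d) Order 35

Take extra points ∞₁, …, ∞₁₁. Entry (i,j) of the following symmetric array names the matching assigned to ∞ᵢ∞ⱼ. The last column gives the orbits assigned to ∞ᵢ.

| | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 11 | Orbits |
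|---|---|---|---|---|---|---|---|---|---|---|---|---|
| **1** | – | 12 | 4 | 4′ | 6 | 6′ | 10 | 10′ | 1 | 1′ | 11 | 3:5, 2:7 |
| **2** | 12 | – | 4′ | 4 | 6′ | 6 | 10′ | 10 | 1′ | 1 | 11′ | 5:3, 7:2 |
| **3** | 4 | 4′ | – | 12 | 10 | 10′ | 1 | 1′ | 2 | 2′ | 7 | 5:8, 3:6 |
| **4** | 4′ | 4 | 12 | – | 10′ | 10 | 1′ | 1 | 2′ | 2 | 7′ | 8:5, 6:3 |
| **5** | 6 | 6′ | 10 | 10′ | – | 12 | 11 | 3 | 11′ | 3′ | 4 | 1:8, 2:5 |
| **6** | 6′ | 6 | 10′ | 10 | 12 | – | 11′ | 3′ | 11 | 3 | 4′ | 8:1, 5:2 |
| **7** | 10 | 10′ | 1 | 1′ | 11 | 11′ | – | 12 | 5 | 5′ | 3′ | 4:2, 7:8 |
| **8** | 10′ | 10 | 1′ | 1 | 3 | 3′ | 12 | – | 5′ | 5 | 9 | 6:2, 4:7 |
| **9** | 1 | 1′ | 2 | 2′ | 11′ | 11 | 5 | 5′ | – | 12 | 3 | 4:6, 8:7 |
| **10** | 1′ | 1 | 2′ | 2 | 3′ | 3 | 5′ | 5 | 12 | – | 9′ | 6:8, 7:4 |
| **11** | 11 | 11′ | 7 | 7′ | 4 | 4′ | 3′ | 9 | 3 | 9′ | – | 8:2, 1:5 |

Condition (P1) is read from the last column, and (P2) is read row by row. Add the packing (a) on the extra points. The number of blocks is

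$$15\cdot24+22\cdot24+55\cdot12+35=1583.$$

Each line below lists the three pairs of a trio in this packing.

* {∞₁, ∞₇}, {8,18}, {9,19}
* {∞₂, ∞₈}, {12,22}, {13,23}
* {∞₃, ∞₆}, {6,16}, {7,17}
* {∞₄, ∞₅}, {10,20}, {11,21}
* {∞₉, ∞₁₁}, {0,3}, {2,5}

Indeed, in each line the last two pairs belong to the matching assigned to the first pair, and their union has gaps (1,9,1,13) or (2,1,2,19). The five 6-sets are disjoint. This proves Lemma 3. ∎
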